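\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{Notation}
\newtheorem{problem}{Problem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{thmBRS}{Theorem (Bourgain, Rosenthal, Schechtman)}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Conditional Schauder decompositions and $L_p$]{Embeddings of $L_p$ into spaces with conditional Schauder decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain, Rosenthal, and Schechtman proved in 1981 that if $L_p$ is complemented in a space with an unconditional Schauder decomposition, then either a summand contains a complemented copy of $L_p$, or a block sequence is equivalent to the Haar system and has complemented span. They asked whether ``unconditional'' or ``complemented'' can be deleted from this statement. For $1<p<\infty$, $p\ne2$, we answer both questions negatively. The counterexamples are super-reflexive and have unconditional bases, and for $p>2$ all their summands are isomorphic to Hilbert space. In contrast, both hypotheses can be dropped when the ambient space is a subspace of $L_p$. Unconditionality can also be dropped in a class of rearrangement-invariant spaces. We settle the case $p=2$ as well.
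\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In their 1981 work on complemented subspaces of $L_p=L_p[0,1]$, Bourgain, Rosenthal, and Schechtman established the following principle \cite[Theorem~1.1]{BRS}. It is the tool by which they showed that their transfinite construction never produces $L_p$ itself.

\begin{thmBRS}
Let $1<p<\infty$, and suppose that $L_p$ is isomorphic to a complemented subspace of a Banach space $Z$ with an unconditional Schauder decomposition $(Z_j)_{j=1}^\infty$. Then one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item\label{alt:a} Some $Z_j$ contains a complemented copy of $L_p$.
\item\label{alt:b} Some block sequence of $(Z_j)$ is equivalent to the Haar system in $L_p$ and spans a complemented subspace of $Z$.
\end{enumerate}
\end{thmBRS}

They left open whether the theorem survives the deletion of the word ``unconditional'' or of the word ``complemented''. One reason to expect that it might is the theorem of Lindenstrauss and Pe{\l}czy\'nski \cite{LP} that the Haar system is reproducible: whenever $L_p$ embeds into a space with a basis, conditional or not, some block basis is equivalent to the Haar system.

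Later work has enlarged the class of spaces that may replace $L_p$. Ghawadrah \cite{Gh} treated rearrangement-invariant spaces with non-trivial Boyd indices. Recently, Konstantos, Motakis, and Speckhofer \cite[Theorem~8.1]{KMS} found a proof that also covers dyadic Hardy spaces. These extensions retain both hypotheses, and to our knowledge the two questions have remained open.

In this paper, we answer both of them. Our main result shows that unconditionality of the decomposition is needed, even if the ambient space is very regular and the conclusion is weakened considerably.

\begin{thmA}\label{thmA}
Let $1<p<\infty$, $p\ne 2$. There is a super-reflexive space $Z$ with an unconditional basis, and a Schauder decomposition $(Z_j)_{j=1}^\infty$ of $Z$, with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $Z$ contains a complemented copy of $L_p$.
\item No $Z_j$ contains a copy of $L_p$. If $p>2$, then each $Z_j$ is isomorphic to $\ell_2$.
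\item No block sequence of $(Z_j)$ has a closed linear span containing a copy of $L_p$.
\end{enumerate}
\end{thmA}

The question about complementation is easier. Its answer comes from real interpolation and is also the first step of the proof of Theorem~\ref{thmA}.

\begin{thmA}\label{thmB}
Let $1<p<\infty$, $p\ne2$. Then $L_p$ embeds into a super-reflexive space $(\sum_j X_j)_{\ell_p}$ with an unconditional basis such that no $X_j$ contains a copy of $L_p$. If $p>2$, then each $X_j$ is isomorphic to $\ell_2$.
\end{thmA}

Every block sequence of this unconditional decomposition spans $\ell_p$. Hence both alternatives fail, even with ``complemented'' removed from them. Inside $L_p$ the situation is the opposite.

\begin{thmA}\label{thmC}
Let $1<p<\infty$, and let $Z$ be a subspace of $L_p$ that contains a copy of $L_p$. Then \ref{alt:a} or \ref{alt:b} holds for every Schauder decomposition of $Z$.
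\end{thmA}

In particular, this applies to every Schauder decomposition of $L_p$ itself. We deduce it from Theorem~\ref{thm:positive}, which removes unconditionality from the theorem of Ghawadrah when $Z$ lies in a super-reflexive rearrangement-invariant space that is $r$-convex for some $r>2$ or $s$-concave for some $s<2$. In an arbitrary super-reflexive space, a finite-dimensional form of \ref{alt:b} survives (Proposition~\ref{prop:local}), so the obstruction in Theorem~\ref{thmA} is purely infinite-dimensional. For $p=2$, ``complemented'' can be deleted throughout but ``unconditional'' cannot (Proposition~\ref{prop:hilbert}).

Both the positive and the negative results rest on a stabilization principle (Proposition~\ref{prop:stab}). It says that, along a suitable block sequence in $\ell_2$, the square functions of the images under countably many given operators converge in norm. The device of averaging squares of square functions in $L_{p/2}$ is known from \cite[Section~9]{JMST}, \cite{HOS}, and \cite{LS}. For Theorem~\ref{thmC} we combine it with the scheme of almost diagonalization in \cite[Section~8]{KMS}, and we use two factorization results from that paper.

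The proofs can be outlined as follows. To turn a copy $(g_i)$ of the Haar system into a block sequence, one has to remove from each $g_i$ its component in $Z_1\oplus\dots\oplus Z_{n_i}$, where $n_i\to\infty$. For an unconditional decomposition, this operation is automatically bounded. In $L_p$, we show that the square functions of the removed parts can be made close to limits that do not depend on $n_i$, and this again gives boundedness. For Theorem~\ref{thmA}, we store the removed parts in a space of triangular arrays. Its norm is small on the rectangles that correspond to a constant $n_i$, and large along the diagonal.

\section{Square functions and copies of the Haar system}

We fix our notation and record two elementary facts about square functions. Scalars are real, subspaces are closed, and operators are bounded and linear.

\begin{ntt}
For a Schauder decomposition $(Z_j)_{j=1}^\infty$ of $Z$, we denote by $Q_n$ the natural projection onto $Z_1\oplus\dots\oplus Z_n$, and we put $Q_0=0$. A \emph{block sequence} is a sequence of non-zero vectors $x_i\in(Q_{n_{i+1}}-Q_{n_i})Z$, where $n_1<n_2<\cdots$.
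\end{ntt}

\begin{ntt}
Let $\D^l$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-l}$, and let $\D=\bigcup_{l\ge0}\D^l$. We list $\D$ in the usual order as $I_1,I_2,\dots$. The $\{0,\pm1\}$-valued Haar function on $I$ is denoted by $h_I$, and $h_i=h_{I_i}$. For $f=\sum_I a_Ih_I$, the \emph{Haar support} of $f$ is $\{I:a_I\ne0\}$, and
\[
S(f)=\Big(\sum_I a_I^2\chi_I\Big)^{1/2},\qquad E_nf=\sum_{|I|>2^{-n}}a_Ih_I .
\]
We write $\langle f,g\rangle=\int fg$.
\end{ntt}

Rearrangement-invariant (r.i.) spaces are taken on $[0,1]$ in the sense of \cite{LT}, so that $\|f\|_1\le\|f\|_X\le\|f\|_\infty$. If $X$ has non-trivial Boyd indices, then so does its associate space $X'$, and $\|f\|_X\asymp\|S(f)\|_X$ for finite Haar sums $f$ (see \cite[Sections~2.c and~2.d]{LT}). If $X$ is moreover separable, we denote by $H_X$ the space of mean-zero functions in $X$, with the norm $\|S(f)\|_X$. Then $H_X$ is isomorphic to $X$, and $(h_I)$ is a $1$-unconditional basis of it. We write $H^p=H_{L_p}$.

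By the Haar system we mean $(h_i)_{i\ge1}$. Including the constant function changes none of our statements, because one can put an extra vector in front of a block sequence with $n_1\ge1$.

We will repeatedly use that $|S(f)-S(g)|\le S(f-g)$, that $|\langle f,g\rangle|\le\int S(f)S(g)$, and that $S^2$ is additive on functions with disjoint Haar supports.

\begin{lem}\label{lem:add}
Let $F_1,\dots,F_N\in X$ be non-negative, let $a_1,\dots,a_N$ be scalars, and put $F=(\sum_i a_i^2F_i^2)^{1/2}$.
\begin{enumerate}[label=(\alph*)]
\item If $f_i,f_i'\in H_X$ and the $f_i'$ have pairwise disjoint Haar supports, then
\[
\Big\|S\Big(\sum_i a_if_i\Big)-F\Big\|_X\le\sum_i|a_i|\big(2\|f_i-f_i'\|_{H_X}+\|S(f_i)-F_i\|_X\big).
\]
\item Suppose that each sequence $(f_{i,k})_k$ is weakly null in $H_X$ and that $S(f_{i,k})\to F_i$ in $X$. Then $S(\sum_ia_if_{i,k_i})$ is as close to $F$ as we wish, provided that $k_1,\dots,k_N$ are chosen successively sufficiently large.
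\end{enumerate}
\end{lem}

\begin{proof}
The function $S(\sum a_if_i)$ differs from $S(\sum a_if_i')=(\sum a_i^2S^2(f_i'))^{1/2}$ by at most $\sum|a_i|S(f_i-f_i')$. The latter function differs from $F$ by at most $\sum|a_i||S(f_i')-F_i|$. This gives (a). Part (b) follows, because late terms of a weakly null sequence are close to finite Haar sums whose Haar supports avoid any given finite set.
\end{proof}

The systems in the next lemma give square function-distributional embeddings in the terminology of \cite{KMS}.

\begin{lem}\label{lem:copy}
Let $Y$ be a separable r.i.\ space with non-trivial Boyd indices. Let $(g_i)$ be a finite or infinite sequence of finite Haar sums with pairwise disjoint Haar supports and $S(g_i)=\chi_{I_i}$. Then $Bh_i=g_i$ defines an isometry from $[h_i]\subset H_Y$ into $H_Y$. The operator
\[
Af=\sum_i|I_i|^{-1}\langle g_i,f\rangle h_i
\]
on $H_Y$ has norm at most a constant $C_Y$ depending only on $Y$, and $AB=\id$.
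\end{lem}

\begin{proof}
We have $S(Bf)=S(f)$, and $\langle g_i,g_j\rangle=\delta_{ij}|I_i|$. For finite Haar sums $f$ and $v$, with $v\in[h_i]$,
\[
|\langle v,Af\rangle|=|\langle Bv,f\rangle|\le\int S(v)S(f)\lesssim\|v\|_{Y'}\|f\|_{H_Y}.
\]
Taking the supremum over $\|v\|_{Y'}\le1$ bounds $A$.
\end{proof}

\section{Stabilization of square functions}

In this section we prove the convergence result that is used in Theorems~\ref{thmA} and~\ref{thmC}.

\begin{dfn}
An r.i.\ space $X$ satisfies condition $(*)$ if it is super-reflexive and either $r$-convex for some $r>2$ or $s$-concave for some $s<2$.
\end{dfn}

Such a space is separable and has non-trivial Boyd indices. Examples are $L_p$ for $1<p<\infty$, $p\ne2$, and the Lorentz spaces $L_{p,q}$ with $p,q\in(1,2)$ or $p,q\in(2,\infty)$.

For non-negative functions $\varphi_l$, a \emph{quadratic mean} is a function $(\sum_lt_l\varphi_l^2)^{1/2}$, where $t$ is a finitely supported probability vector. A \emph{quadratic block sequence} is a sequence of quadratic means whose vectors $t$ have successive supports.

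\begin{lem}\label{lem:means}
Let $X$ satisfy $(*)$, and let $(\varphi_l)$ be a sequence of non-negative functions whose quadratic means form a bounded set $\mathcal C\subset X$. Then there are a quadratic block sequence $(\psi_k)$ and $F\in X$ such that every quadratic block sequence of $(\psi_k)$ converges to $F$ in $X$.
\end{lem}

\begin{proof}
Suppose first that $X$ is $r$-convex with $r>2$. After renorming, $\xi\mapsto\||\xi|^{1/2}\|_X^2$ is the norm of a Banach lattice that is $r/2$-convex and has finite concavity, and is therefore reflexive \cite[Sections~1.d and~1.f]{LT}. By Mazur's theorem, a convex block sequence $(\psi_k^2)$ of $(\varphi_l^2)$ converges in this lattice to some $F^2$. So does each of its convex block sequences. Now use $|\psi-F|\le|\psi^2-F^2|^{1/2}$.

Next, let $X$ be $s$-concave with $s<2$. Every sequence of non-negative measurable functions has a convex block sequence that converges almost everywhere to a $[0,\infty]$-valued function \cite[Lemma~A1.1]{DS}. Thus some quadratic block sequence $(\psi_k)$ converges almost everywhere to a function $F$, and $F\in X$ by the Fatou property. Every quadratic block sequence of $(\psi_k)$ lies in $\mathcal C$ and converges to $F$ almost everywhere.

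By Egorov's theorem, it remains to show that $\sup_{\psi\in\mathcal C}\|\psi\chi_A\|_X\to0$ as $|A|\to0$. If this fails, then by order continuity there are $\delta>0$, functions $\eta_i\in\mathcal C$, and pairwise disjoint sets $A_i$ with $\|\eta_i\chi_{A_i}\|_X\ge\delta$. The function $(N^{-1}\sum_{i\le N}\eta_i^2)^{1/2}$ belongs to $\mathcal C$ and dominates $N^{-1/2}\sum_{i\le N}\eta_i\chi_{A_i}$. By $s$-concavity, its norm is at least a constant multiple of $\delta N^{1/s-1/2}$. This contradicts the boundedness of $\mathcal C$.
\end{proof}

\begin{prop}\label{prop:stab}
Let $X$ satisfy $(*)$, and let $T_n\colon\ell_2\to H_X$, $n\in\mathbb N$, be operators. Every normalized block sequence of the unit vector basis $(e_l)$ has a normalized block sequence $(u_k)$ such that $(S(T_nu_k))_k$ converges in $X$ for every $n$.
\end{prop}

\begin{proof}
Consider first one operator $T$ and a normalized block sequence $(v_l)$. After passing to a subsequence, there are $f_l\in H_X$ with pairwise disjoint Haar supports and $\|Tv_l-f_l\|_{H_X}\le2^{-l}$. For a finitely supported unit vector $u=\sum_{l\ge m}\alpha_lv_l$, we then have
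\[
\Big\|S(Tu)-\Big(\sum_l\alpha_l^2S^2(f_l)\Big)^{1/2}\Big\|_X\le2^{1-m}.
\]
Hence Lemma~\ref{lem:means} applies to $\varphi_l=S(f_l)$. Taking square roots of its weights as coefficients, we get a normalized block sequence of $(v_l)$ with the following property: $S(Tw_k)$ converges for each of its normalized block sequences $(w_k)$. Apply this successively to $T_1,T_2,\dots$ and take a diagonal block sequence.
\end{proof}

\section{Conditional decompositions in rearrangement-invariant spaces}

The aim of this section is to prove the following theorem and to deduce Theorem~\ref{thmC} from it.

\begin{thm}\label{thm:positive}
Let $X$ satisfy $(*)$, and let $Z$ be a subspace of $X$ with a Schauder decomposition $(Z_j)$. Let $Y$ be a separable r.i.\ space with non-trivial Boyd indices that is isomorphic to a complemented subspace of $Z$. Then either some $Z_j$ contains a complemented copy of $Y$, or some block sequence of $(Z_j)$ is equivalent to the Haar system in $Y$ and spans a complemented subspace of $Z$.
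\end{thm}

We need three known results. The first two hold for every $Y$ as in the theorem; for $L_p$ they go back to \cite{AEO} and \cite{BRS}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $R$ be an operator on $H_Y$ and $\delta>0$. Suppose that the points lying in infinitely many $I$ with $|\langle h_I,Rh_I\rangle|\ge\delta|I|$ form a set of positive measure. Then the identity of $H_Y$ factors through $R$ \cite[Theorem~8.14]{KMS}.
\item\label{F2} If a finite direct sum contains a complemented copy of $Y$, then so does one of its summands \cite[Proposition~8.7 and Corollary~8.16]{KMS}.
\item\label{F3} For every Schauder decomposition of a super-reflexive space, there are $C,q<\infty$ such that
\[
\sum_i\|(Q_{n_i}-Q_{m_i})z\|^q\le C\|z\|^q
\]
for all $z$ and all $m_1<n_1\le m_2<n_2\le\cdots$. This is the theorem of Gurari\u{\i}, Gurari\u{\i}, and James on basic sequences \cite{GG,J}, applied to the blocks of $z$.
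\end{enumerate}

The variance estimate in the next proof is of the kind introduced by Lechner \cite{Le}.

\begin{lem}\label{lem:signs}
Let $R_n$, $n\in\mathbb N$, be operators on $H_Y$ through none of which the identity factors. There are signs $(\theta_K)_{K\in\D}$ such that the functions $\rho_l=\sum_{K\in\D^l}\theta_Kh_K$ satisfy
\[
\lim_{l\to\infty}\langle\chi_I\rho_l,R_n(\chi_I\rho_l)\rangle=0\qquad\text{for all }I\in\D,\ n\in\mathbb N .
\]
\end{lem}

\begin{proof}
Choose the signs independently and uniformly at random. It suffices to prove almost sure convergence for fixed $I$ and $R=R_n$. Let $2^{-l}\le|I|$, and put $c_{KL}=\langle h_K,Rh_L\rangle$ for $K,L\in\D^l$ contained in $I$. The quantity in question is $\xi_l=\sum_{K,L}\theta_K\theta_Lc_{KL}$.

Let $\lambda=\|\chi_K\|_Y$. Then $h_K$ has norm $\lambda$ in $H_Y$, and norm $2^{-l}/\lambda$ as a functional on $H_Y$. Thus $|c_{KL}|\le2^{-l}\|R\|$. The functions $\sum_K|K|^{-1}c_{KK}\chi_K$ are therefore uniformly bounded, and by \ref{F1} they tend to $0$ almost everywhere as $l\to\infty$. Their integrals are the expectations $\E\xi_l$, so $\E\xi_l\to0$.

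Moreover, $\sum_K|c_{KL}|\le\|S(Rh_L)\|_1\le\lambda\|R\|$. For suitable signs, we also have
\[
\sum_L|c_{KL}|=\Big\langle h_K,R\sum_L\pm h_L\Big\rangle\le2^{-l}\lambda^{-1}\|R\|.
\]
Hence $\sum_{K,L}|c_{KL}|\le\|R\|\min(2^l\lambda,\lambda^{-1})\le2^{l/2}\|R\|$, and
\[
\operatorname{Var}\xi_l\le2\sum_{K,L}c_{KL}^2\le2^{1-l/2}\|R\|^2 .
\]
The variances are summable, so $\xi_l-\E\xi_l\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
We may assume that $Z$ is a subspace of $H_X$. Let $\iota\colon H_Y\to Z$ and $U\colon Z\to H_Y$ satisfy $U\iota=\id$, and put
\[
T_n=Q_n\iota,\qquad R_n=UT_n,\qquad M=\sup_n\|T_n\|.
\]
Suppose that no $Z_j$ contains a complemented copy of $Y$. By \ref{F2}, the identity does not factor through any $R_n$. Let $(\rho_l)$ be given by Lemma~\ref{lem:signs}.

\smallskip
\noindent\textbf{Step 1: candidates for each interval.}
Fix $I\in\D$. Define $W_I\colon\ell_2\to H_Y$ by $W_Ie_l=\chi_I\rho_l$ if $2^{-l}\le|I|$, and $W_Ie_l=0$ otherwise. For each $n$, the rows, the columns, and the diagonal of the matrix $\mu_n(l,l')=\langle W_Ie_l,R_nW_Ie_{l'}\rangle$ tend to $0$. Choose $l_1<l_2<\cdots$ with $2^{-l_1}\le|I|$ such that
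\[
|\mu_n(l_i,l_j)|\le2^{-i-j}\qquad\text{whenever } i\ne j \text{ and } \max(i,j)\ge n.
\]
Apply Proposition~\ref{prop:stab} to $(e_{l_i})$ and the operators $T_nW_I$, and put $g_{I,k}=W_Iu_k$. These are finite Haar sums with successive Haar supports and $S(g_{I,k})=\chi_I$. For every $n$, as $k\to\infty$,
\begin{equation}\label{eq:cand}
\langle g_{I,k},R_ng_{I,k}\rangle\to0,\qquad S(T_ng_{I,k})\to F_{I,n}\quad\text{in }X,
\end{equation}
for some $F_{I,n}\in X$. The sequence $(g_{I,k})_k$ is weakly null in $H_Y$. It also tends to $0$ pointwise as a sequence of functionals on $H_Y$.

\smallskip
\noindent\textbf{Step 2: the sequence $(F_{I,n})_n$ converges in $X$.}
We have
\[
\|F_{I,n}-F_{I,m}\|_X\le\liminf_k\|(Q_n-Q_m)\iota g_{I,k}\|.
\]
By \ref{F3}, it follows that $\sum_i\|F_{I,n_i}-F_{I,m_i}\|_X^q\le C\|\iota\|^q$ for all $m_1<n_1\le m_2<\cdots$. Thus $(F_{I,n})_n$ is a Cauchy sequence. We denote its limit by $F_I$.

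\smallskip
\noindent\textbf{Step 3: an upper estimate.}
We claim that for all $N$ and all scalars $a_i$,
\begin{equation}\label{eq:upper}
\Big\|\Big(\sum_{i\le N}a_i^2F_{I_i}^2\Big)^{1/2}\Big\|_X\le M\Big\|\sum_{i\le N}a_ih_i\Big\|_{H_Y}.
\end{equation}
Fix $n$, choose $k_1,\dots,k_N$ successively large, and put $g=\sum_ia_ig_{I_i,k_i}$. By Lemma~\ref{lem:copy}, $g$ has the same norm as $\sum a_ih_i$. By Lemma~\ref{lem:add}(b), $S(T_ng)$ is arbitrarily close to $(\sum a_i^2F_{I_i,n}^2)^{1/2}$. This proves \eqref{eq:upper} with $F_{I_i,n}$ in place of $F_{I_i}$. Now let $n\to\infty$.

\smallskip
\noindent\textbf{Step 4: construction of the block sequence.}
Fix $\varepsilon>0$ with $\varepsilon^2+C_Y\|U\|\varepsilon<1$, and put $\varepsilon_i=\varepsilon2^{-i}|I_i|$. If $f=\sum a_ih_i$, then $|a_i|\le\|f\|_{H_Y}/|I_i|$, and so
\begin{equation}\label{eq:coeff}
\sum_i|a_i|\varepsilon_i\le\varepsilon\|f\|_{H_Y}.
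\end{equation}
We choose $n_1,g_1,n_2,g_2,\dots$ recursively. The integer $n_i>n_{i-1}$ (where $n_0=0$) is taken so large that $\|F_{I_i,n_i}-F_{I_i}\|_X\le\varepsilon_i$ and, if $i>1$,
\begin{equation}\label{eq:tail}
\|(\id-Q_{n_i})\iota g_{i-1}\|\le\varepsilon_{i-1}.
\end{equation}
By Step~1, we can then take $g_i=g_{I_i,k}$ with $k$ so large that the following hold:
\begin{enumerate}[label=(\roman*)]
\item The Haar support of $g_i$ is disjoint from those of $g_1,\dots,g_{i-1}$.
\item We have $\|S(T_{n_i}g_i)-F_{I_i}\|_X\le2\varepsilon_i$, and $T_{n_i}g_i$ is within $\varepsilon_i$ of a finite Haar sum $f_i'$ whose Haar support is disjoint from those of $f_1',\dots,f_{i-1}'$.
\item We have $|\langle g_j,R_{n_i}g_i\rangle|\le\varepsilon_i\varepsilon_j$ and $|\langle g_i,R_{n_j}g_j\rangle|\le\varepsilon_i\varepsilon_j$ for all $j\le i$.
\end{enumerate}

Let $A$ and $B$ be the operators of Lemma~\ref{lem:copy}. Define $G,G'\colon H_Y\to Z$ by
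\[
Gh_i=T_{n_i}g_i,\qquad G'h_i=(\id-Q_{n_{i+1}})\iota g_i .
\]
By (ii), Lemma~\ref{lem:add}(a), \eqref{eq:upper}, and \eqref{eq:coeff}, we have $\|G\|\le M+4\varepsilon$. By \eqref{eq:tail} and \eqref{eq:coeff}, we have $\|G'\|\le\varepsilon$. Hence $V=\iota B-G-G'$ is bounded, and
\[
Vh_i=(Q_{n_{i+1}}-Q_{n_i})\iota g_i .
\]
Since $AUGh_i=\sum_j|I_j|^{-1}\langle g_j,R_{n_i}g_i\rangle h_j$, condition (iii) and \eqref{eq:coeff} give $\|AUG\|\le\varepsilon^2$. Consequently,
\[
\|\id-AUV\|\le\varepsilon^2+C_Y\|U\|\varepsilon<1,
\]
and $AUV$ is invertible. Thus $(Vh_i)$ is a block sequence equivalent to $(h_i)$, and $V(AUV)^{-1}AU$ is a projection from $Z$ onto its closed linear span.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $p\ne2$. Every subspace of $L_p$ isomorphic to $L_p$ contains a copy of $L_p$ that is complemented in $L_p$ \cite[Theorem~9.1]{JMST}. Hence $Z$ contains a complemented copy of $L_p$, and Theorem~\ref{thm:positive} applies with $X=Y=L_p$.

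If $p=2$, then either some $Z_j$ is infinite-dimensional, or a sequence of unit vectors $z_j\in Z_j$ has a subsequence equivalent to an orthonormal sequence.
\end{proof}

Without condition $(*)$, the same argument still produces finite Haar systems.

\begin{prop}\label{prop:local}
Let $Y$ be as in Theorem~\ref{thm:positive}. Let $Z$ be any super-reflexive space containing a complemented copy of $Y$, and let $(Z_j)$ be a Schauder decomposition of $Z$ in which no summand contains a complemented copy of $Y$. Then there is a constant $C$ such that, for every $N$, some block sequence of length $N$ is $C$-equivalent to $(h_i)_{i\le N}$ and spans a $C$-complemented subspace.
\end{prop}

\begin{proof}
Define $T_n$, $R_n$, and $W_I$ as above. Fix $N$, a number $\eta>0$, and a free ultrafilter $\mathcal U$. By \ref{F3}, there is an $m$ such that
\[
\lim_{l\to\mathcal U}\|(T_n-T_m)W_{I_i}e_l\|<\eta\qquad\text{for all }n>m,\ i\le N .
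\]
Indeed, otherwise the reverse inequality would hold for one value of $i$ and infinitely many successive pairs $(m,n)$.

Carry out the first $N$ stages of Step~4 with $n_1=m$ and with $g_i$ of the form $W_{I_i}e_l$. Omit the requirements involving $F_{I_i}$, and replace (ii) by $\|(T_{n_i}-T_m)g_i\|<\eta$. On $[h_i]_{i\le N}$, the operator $G$ then differs from $T_mB$ by at most $\eta\sum_{i\le N}|I_i|^{-1}$. For small $\eta$ we get $\|G\|\le M+1$, and the rest of Step~4 applies unchanged.
\end{proof}

\section{An embedding of $L_p$ into an $\ell_p$-sum}\label{sec:sum}

We now turn to the counterexamples. In this section we define the spaces $X_j$ and prove Theorem~\ref{thmB}. Until the end of the proof of Theorem~\ref{thmA}, we fix $1<p<\infty$ with $p\ne2$.

\begin{ntt}
If $p>2$, let $a=2$ and $W=L_2$. If $p<2$, fix $a\in(1,p)$ and let $W=L_{p,2}$, with an equivalent r.i.\ norm. In both cases, fix $b\in(p,\infty)$.
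\end{ntt}

The space $W$ is super-reflexive, and $L_p\subset W\subset L_a$ with continuous inclusions. Moreover, $W$ contains no copy of $L_p$. For $p<2$, this follows from the result of Carothers and Dilworth that $\ell_p$ does not embed into $L_{p,2}$ (see \cite{CD} and the survey \cite{Di}).

For $j\ge1$ and $\varphi\in L_a$, put
\[
K_j(\varphi)=\inf\big\{2^{j(1/a-1/p)}\|\varphi_0\|_a+2^{-j(1/p-1/b)}\|\varphi_1\|_b:\ \varphi=\varphi_0+\varphi_1\big\}.
\]
Each $K_j$ is a lattice norm equivalent to $\|\cdot\|_a$. We have $(L_a,L_b)_{\vartheta,p}=L_p$ when $1/p=(1-\vartheta)/a+\vartheta/b$ \cite[Theorem~5.2.1]{BL}. In discrete form, this says that
\begin{equation}\label{eq:K}
\Big(\sum_{j\ge1}K_j(\varphi)^p\Big)^{1/p}\asymp\|\varphi\|_p .
\end{equation}
The terms with $j\le0$ may be omitted here, since they are comparable to $2^{j(1/a-1/p)}\|\varphi\|_a$.

\begin{dfn}
For $j\ge1$, let $X_j$ be the space $H_W$ with the equivalent norm
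\[
\|f\|_{X_j}=K_j(S(f))+2^{-j}\|S(f)\|_W .
\]
\end{dfn}

The Haar system is a $1$-unconditional basis of each $X_j$. By \eqref{eq:K},
\begin{equation}\label{eq:Xj}
\Big(\sum_{j\ge1}\|f\|_{X_j}^p\Big)^{1/p}\asymp\|f\|_{H^p}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By \eqref{eq:Xj}, the map $f\mapsto(f,f,\dots)$ embeds $H^p$ into $(\sum X_j)_{\ell_p}$, and this sum has an unconditional basis. Each $X_j$ is isomorphic to $W$.

It remains to check super-reflexivity. Associate with $f=\sum a_Ih_I$ the $\ell_2$-valued function $(a_I\chi_I)_I$. Then $K_j(S(f))$ is the norm of this function in a quotient of $L_a(\ell_2)\oplus_1L_b(\ell_2)$. Therefore $(\sum X_j)_{\ell_p}$ is isomorphic to a subspace of a quotient of the super-reflexive space $\ell_p\big(L_a(\ell_2)\oplus L_b(\ell_2)\oplus H_W\big)$.
\end{proof}

We also need a form of the classical fact that the norms of $L_p$ and $L_a$ are not equivalent on a copy of $\ell_p$. The argument for $p<2$ is the usual one from the theory of stable type.

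\begin{lem}\label{lem:small}
Let $F_i\in L_p$ be non-negative. For finitely supported $\alpha$, put $F_\alpha=(\sum_i\alpha_i^2F_i^2)^{1/2}$. If $\|F_\alpha\|_p\le M\|\alpha\|_p$ for all such $\alpha$, then
\[
\inf\{\|F_\alpha\|_a:\|\alpha\|_p=1\}=0.
\]
\end{lem}

\begin{proof}
If $p>2$, then $\sum_{i\le N}\|F_i\|_2^2\le M^2N^{2/p}$, and so $\inf_i\|F_i\|_2=0$.

Let $p<2$, and let $\xi_i$ be independent random variables with $\mathbb P(\xi_i>x)=x^{-p}$ for $x\ge1$. Suppose that $c_i\ge0$ and $\sum c_i^p=1$. Splitting according to whether $c_i\xi_i\le1$, we obtain
\begin{align*}
\E\Big(\sum_ic_i^2\xi_i^2\Big)^{a/2}
&\le\Big(\sum_i\E\big[(c_i\xi_i)^2;\,c_i\xi_i\le1\big]\Big)^{a/2}+\sum_i\E\big[(c_i\xi_i)^a;\,c_i\xi_i>1\big]\\
&\le\Big(\frac p{2-p}\Big)^{a/2}+\frac p{p-a}=:C .
\end{align*}
Take $\alpha=(\xi_1,\dots,\xi_N)$. By homogeneity and Fubini's theorem,
\[
\E\|F_\alpha\|_a^a\le C\int\Big(\sum_{i\le N}F_i^p\Big)^{a/p}\le CM^aN^{a/p}.
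\]
Thus $\|F_\alpha\|_a\le(2C)^{1/a}MN^{1/p}$ with probability at least $1/2$. On the other hand, $N^{-1}\|\alpha\|_p^p\to\infty$ almost surely, because $\E\xi_1^p=\infty$.
\end{proof}

\section{A space of triangular arrays}

In this section we construct the space that will be added to $H^p$ in the proof of Theorem~\ref{thmA}. Its key property is that every operator from $H^p$ into it is concentrated, up to a small error, on finitely many rows.

Let
\[
\Lambda_1=\Big\{y=(y_j)\in\Big(\sum X_j\Big)_{\ell_p}:\ E_jy_j=0\text{ for all }j\Big\}.
\]
We regard $y$ as an array whose entry in row $j$ and column $l$ is $(E_l-E_{l-1})y_j$. Only entries with $j<l$ can be non-zero. Let $P_n$ denote the restriction to the first $n$ rows. For $0\le m<n$, let $\Gamma_{m,n}$ denote the restriction to the square $(m,n]\times(m,n]$. Thus $(\Gamma_{m,n}y)_j=E_ny_j$ if $m<j\le n$, and $(\Gamma_{m,n}y)_j=0$ otherwise.

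\begin{dfn}
Let $\Lambda_0$ be the Banach space of all $y\in\Lambda_1$ for which the variation norm
\[
\|y\|_{\Lambda_0}=\sup\Big\{\sum_i\|\Gamma_{m_i,n_i}y\|_{\Lambda_1}:\ 0\le m_1<n_1\le m_2<n_2\le\cdots\Big\}
\]
is finite. Fix $1<t<\min(p,2)$, and define $\theta\in(0,1)$ by $1/t=(1-\theta)+\theta/p$. Let $\Lambda$ be the real interpolation space $(\Lambda_0,\Lambda_1)_{\theta,t}$.
\end{dfn}

Since $\Gamma_{0,n}y\to y$ in $\Lambda_1$, we have $\|y\|_{\Lambda_1}\le\|y\|_{\Lambda_0}$. Hence $\Lambda_0\subset\Lambda\subset\Lambda_1$ with continuous inclusions. The coordinate projections, including $P_n$ and $\Gamma_{m,n}$, are contractive on all three spaces.

\begin{prop}\label{prop:Lambda}
The space $\Lambda$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is super-reflexive, and the arrays consisting of a single Haar function form an unconditional basis of it.
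\item If $y\in\Lambda_1$ is supported in a rectangle $\{(j,l):j\le n<l\}$, then $y\in\Lambda$ and $\|y\|_\Lambda\asymp\|y\|_{\Lambda_1}$, with constants independent of $n$.
\item For $m_1<n_1\le m_2<\cdots$, we have $\sum_i\|\Gamma_{m_i,n_i}y\|_\Lambda^t\lesssim\|y\|_\Lambda^t$, with a constant independent of the $m_i$ and $n_i$.
\item Every operator $V\colon H^p\to\Lambda$ satisfies $\|V-P_mV\|\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Beauzamy's theorem, $(A_0,A_1)_{\theta,t}$ is super-reflexive whenever $1<t<\infty$ and one of $A_0,A_1$ is super-reflexive (see \cite[Theorem~2.g.21]{LT}). This applies because of Theorem~\ref{thmB}.

The space $\Lambda_0$ is dense in $\Lambda$. For $y\in\Lambda_0$, the arrays $y-\Gamma_{0,n}y$ are bounded in $\Lambda_0$ and tend to $0$ in $\Lambda_1$, so they tend to $0$ in $\Lambda$. Hence the finitely supported arrays are dense, and the assertion follows.

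(b) If $\Gamma_{m_i,n_i}y\ne0$, then $m_i<n<n_i$. This holds for at most one $i$. Hence $\|y\|_{\Lambda_0}=\|y\|_{\Lambda_1}$.

(c) The map $y\mapsto(\Gamma_{m_i,n_i}y)_i$ is a contraction from $\Lambda_1$ to $\ell_p(\Lambda_1)$, since the squares involve different rows. It is a contraction from $\Lambda_0$ to $\ell_1(\Lambda_0)$, since families of disjoint subintervals of the intervals $(m_i,n_i]$ can be joined into one disjoint family. Now use the Lions--Peetre formula $(\ell_1(\Lambda_0),\ell_p(\Lambda_1))_{\theta,t}=\ell_t(\Lambda)$, which holds for our choice of $\theta$ \cite[Theorem~1.18.1]{Tr}.

(d) The norms $\|V-P_mV\|$ are non-increasing in $m$. Suppose that they all exceed some $\delta>0$. By (a), $\Gamma_{m,n}y\to y-P_my$ as $n\to\infty$. Hence we can choose unit vectors $f_i\in H^p$ and integers $m_1<n_1\le m_2<\cdots$ with $\|\Gamma_{m_i,n_i}Vf_i\|_\Lambda>\delta$.

Let $f=\sum_{k\le N}\epsilon_kf_k$, with independent random signs $\epsilon_k$. By convexity, $\E\|\Gamma_{m_i,n_i}Vf\|_\Lambda^t\ge\delta^t$ for $i\le N$. Since $H^p$ has type $\min(p,2)$, part (c) gives
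\[
N\delta^t\le\E\sum_{i\le N}\|\Gamma_{m_i,n_i}Vf\|_\Lambda^t\lesssim\E\|f\|_{H^p}^t\lesssim N^{t/\min(p,2)}.
\]
This is impossible for large $N$.
\end{proof}

\section{Proof of the main result}

We now define the decomposition of Theorem~\ref{thmA}, and show that no copy of $L_p$ can have compact projections onto all of its summands. At the end of the section we treat $p=2$.

Let $Z=H^p\oplus_1\Lambda$. For $n\ge1$, define $J_n\colon H^p\to\Lambda$ and $Q_n\colon Z\to Z$ by
\[
J_nf=(\underbrace{f-E_nf,\dots,f-E_nf}_{n\text{ rows}},0,0,\dots),\qquad Q_n(f,y)=(E_nf,\;P_ny+J_nf).
\]
Put $Q_0=0$ and $Z_n=(Q_n-Q_{n-1})Z$.

\begin{lem}\label{lem:decomp}
The sequence $(Z_n)_{n=1}^\infty$ is a Schauder decomposition of $Z$ with partial sum projections $Q_n$. Each $Z_n$ is isomorphic to a finite-codimensional subspace of $W$.
\end{lem}

\begin{proof}
The array $J_nf$ is supported in the rectangle $\{j\le n<l\}$. By Proposition~\ref{prop:Lambda}(b) and \eqref{eq:Xj}, we have $\|J_nf\|_\Lambda\lesssim\|f-E_nf\|_{H^p}$, uniformly in $n$. Hence the $Q_n$ are uniformly bounded and converge strongly to the identity.

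For $m\ge n$, we have $J_mE_n=0$, $P_mJ_n=J_n$, and $P_nJ_m+J_nE_m=J_n$. These identities give $Q_mQ_n=Q_nQ_m=Q_n$, which proves the first assertion.

The space $Z_n$ consists of the pairs
\[
\big(d,\ (-d,\dots,-d,y_n,0,0,\dots)\big),
\]
where $d\in(E_n-E_{n-1})H^p$, and the $n$th row $y_n\in X_n$ is subject only to $E_ny_n=0$. Here $d$ ranges over a finite-dimensional space, and Proposition~\ref{prop:Lambda}(b) applies to the $n$th row. Thus sending such a pair to $d+y_n$ is an isomorphism onto the kernel of $E_{n-1}$ in $H_W$.
\end{proof}

\begin{prop}\label{prop:noncompact}
There is no isomorphic embedding $B\colon H^p\to Z$ such that $Q_nB$ is compact for every $n$.
\end{prop}

\begin{proof}
Suppose that $B$ is such an embedding. Write $Bf=(Rf,Vf)$, and normalize $B$ so that $\|Bf\|\ge\|f\|$ for all $f$. Then $P_nV+J_nR$ is compact for every $n$.

Put $C_1=\sup_n\|J_n\|$ and $\gamma=1/(2+2C_1)$. Let $C_2$ be the norm of the inclusion $\Lambda\subset\Lambda_1$. By \eqref{eq:K}, there is a $c>0$ such that $(\sum_jK_j(\varphi)^p)^{1/p}\ge c\|\varphi\|_p$ for all $\varphi$. By Proposition~\ref{prop:Lambda}(d), we can fix $m$ such that
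\[
\|V-P_mV\|\le\varepsilon:=\min\{1/2,\ c\gamma/(2C_2)\}.
\]

\smallskip
\noindent\textbf{Claim.} There is an $\eta>0$ with the following property. If $(f_k)$ is a normalized weakly null sequence in $H^p$ and $S(Rf_k)\to F$ in $L_p$, then $\|F\|_a\ge\eta$.

\smallskip
To prove the claim, note that for every $n$ we have
\begin{equation}\label{eq:cancel}
\|E_nRf_k\|_{H^p}\to0\qquad\text{and}\qquad\|P_nVf_k+J_nRf_k\|_\Lambda\to0 .
\end{equation}
Taking $n=m$, we obtain
\[
1\le\limsup_k\big(\|Rf_k\|_{H^p}+\|P_mVf_k\|_\Lambda+\varepsilon\big)\le(1+C_1)\|F\|_p+\tfrac12 .
\]
Hence $\|F\|_p\ge\gamma$.

Now let $n>m$. The rows $m+1,\dots,n$ of $J_nRf_k$ all equal $Rf_k-E_nRf_k$, and the square function of this vector tends to $F$. By \eqref{eq:cancel},
\begin{align*}
\Big(\sum_{m<j\le n}K_j(F)^p\Big)^{1/p}
&\le C_2\limsup_k\|(P_n-P_m)J_nRf_k\|_\Lambda\\
&=C_2\limsup_k\|(P_n-P_m)Vf_k\|_\Lambda\le C_2\varepsilon\le c\gamma/2 .
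\end{align*}
Since $n$ is arbitrary, it follows that $(\sum_{j\le m}K_j(F)^p)^{1/p}\ge c\gamma/2$. Each of $K_1,\dots,K_m$ is equivalent to $\|\cdot\|_a$, and $m$ does not depend on $(f_k)$. This proves the claim.

\smallskip
Let $A_i=[2^{-i},2^{1-i})$, and let $r_l=\sum_{K\in\D^l}h_K$. For $i\ge1$, define an isometry $W_i\colon\ell_2\to H^p$ by $W_ie_l=|A_i|^{-1/p}\chi_{A_i}r_{i+l}$. Applying Proposition~\ref{prop:stab} to the operators $RW_i$, we obtain a normalized block sequence $(u_k)$ and functions $F_i\in L_p$ such that $S(RW_iu_k)\to F_i$ for every $i$.

Let $\alpha=(\alpha_1,\dots,\alpha_N)$ satisfy $\|\alpha\|_p=1$. By Lemma~\ref{lem:add}(b), we can choose indices $k_i(\nu)\ge\nu$ such that the vectors $f_\nu=\sum_{i\le N}\alpha_iW_iu_{k_i(\nu)}$ satisfy
\[
S(Rf_\nu)\to F_\alpha=\Big(\sum_i\alpha_i^2F_i^2\Big)^{1/2}\qquad\text{in }L_p .
\]
The sequence $(f_\nu)$ is weakly null. It is normalized because the intervals $A_i$ are disjoint. Hence $\|F_\alpha\|_p\le\|R\|$ and, by the claim, $\|F_\alpha\|_a\ge\eta$. This holds for every finitely supported $\alpha$ with $\|\alpha\|_p=1$, which contradicts Lemma~\ref{lem:small}.
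\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop:Lambda}(a), the space $Z=H^p\oplus_1\Lambda$ is super-reflexive and has an unconditional basis. Property (i) is clear. Property (ii) follows from Lemma~\ref{lem:decomp} and the choice of $W$. Finally, every $Q_n$ has finite rank on the closed linear span of a block sequence, so (iii) follows from Proposition~\ref{prop:noncompact}.
\end{proof}

In the remaining case $p=2$, the two questions have different answers.

\begin{prop}\label{prop:hilbert}
\phantom{a}
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\ell_2$ embeds into a space with a Schauder decomposition $(Z_j)$. Then either $\ell_2$ embeds into some $Z_j$, or a block sequence is equivalent to the unit vector basis of $\ell_2$.
\item There is a space containing a complemented copy of $\ell_2$, with a Schauder decomposition $(Z_j)$, such that no $Z_j$ contains a complemented copy of $\ell_2$ and no block sequence spans a reflexive space.
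\end{enumerate}
\end{prop}

\begin{proof}
(a) If no $Z_j$ contains $\ell_2$, then each $Q_n$ is strictly singular on the given copy of $\ell_2$. A gliding hump argument yields an orthonormal sequence in this copy that is a small perturbation of a block sequence.

(b) Let $\kappa\colon\ell_2\to C[0,1]$ be an isometric embedding, and let $\pi_n$ be the basis projections of $\ell_2$. On $Z=\ell_2\oplus_1\ell_1(C[0,1])$, put
\[
Q_n(f,w)=\Big(\pi_nf,\ \big(w_1,\dots,w_{n-1},\ \sum_{i\ge n}w_i+\kappa(f-\pi_nf),\ 0,0,\dots\big)\Big).
\]
These operators are uniformly bounded, converge strongly to the identity, and satisfy $Q_mQ_n=Q_{\min(m,n)}$. They therefore define a Schauder decomposition. The space $Q_nZ\simeq\mathbb R^n\oplus C[0,1]^n$ has the Dunford--Pettis property, so no summand contains a complemented copy of $\ell_2$.

Let $(f,w)\in(Q_m-Q_n)Z$ with $1\le n<m$. Then $w$ is supported in $[n,m]$ and $\sum_iw_i=-\kappa f$, so $\|w\|\ge\|f\|$. In a normalized block sequence, the terms of even index therefore have disjointly supported second components of norm at least $1/2$. These terms are equivalent to the unit vector basis of $\ell_1$.
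\end{proof}

\section{Open problems}

Theorem~\ref{thmC} is proved with square functions, whereas the space in Theorem~\ref{thmA} is built from a variation norm. This suggests the following question.

\begin{problem}
Can the word ``unconditional'' be deleted from the theorem of Bourgain, Rosenthal, and Schechtman if $Z$ is a UMD space?
\end{problem}

The example in Proposition~\ref{prop:hilbert}(b) contains $\ell_1$, and the construction for Theorem~\ref{thmA} uses $p\ne2$ in Lemma~\ref{lem:small}.

\begin{problem}
Is there a super-reflexive space containing a complemented copy of $\ell_2$, with a Schauder decomposition for which both \ref{alt:a} and \ref{alt:b} fail when $p=2$?
\end{problem}

Finally, Step~2 in the proof of Theorem~\ref{thm:positive} uses super-reflexivity. For unconditional decompositions, the case of the dyadic Hardy space $H^1$ is covered by \cite[Theorem~8.1]{KMS}.

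\begin{problem}
Does the analogue of Theorem~\ref{thmC} hold for arbitrary Schauder decompositions of $H^1$?
\end{problem}

\end{document}
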